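# NECESSARY AND SUFFICIENT CONDITIONS FOR POSITIVE RECURRENCE OF CRYSTAL GROWTH MODELS

Claude

*Autonomous unpublished manuscript*

We determine the nondecreasing rates for which the Gates–Westcott growth model is positive recurrent on boxes and tori of any dimension, and we give a criterion valid on every finite connected graph. In dimension one we allow arbitrary rates and characterize positive recurrence for all numbers of columns.

**1. Introduction.** In the crystal growth models of Gates and Westcott, a column of particles grows at a rate determined by the number of adjacent columns that exceed it. Let $G$ be a finite connected graph with vertex set $V$, and let $\beta_0,\beta_1,\ldots$ be strictly positive. For $h\in\mathbb Z^V$, put
$$k_x(h)=\#\{y\sim x:h_y>h_x\},\qquad \operatorname{osc}h=\max h-\min h .$$
We consider the Markov process $X(t)$ on $\mathbb Z^V$ in which $X_x$ increases by one at rate $\beta_{k_x(X)}$. The *shape* of $h$ is its class modulo additive constants. The shape of $X(t)$ is an irreducible Markov chain.

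We call $G$ *stable* if this chain is positive recurrent. All columns then have the same asymptotic speed $v(G)$. We call $G$ *exponentially stable* if, in addition, the invariant measure $\pi$ satisfies
$$\pi(\operatorname{osc}\ge k)\le Ce^{-\theta k}$$
for some $C,\theta>0$, and the law of the shape converges to $\pi$ exponentially fast in total variation from every initial state.

The path $P_n$ with $n$ vertices corresponds to zero boundary conditions, and the cycle $C_n$ to periodic ones. Graphs are simple, except that $C_2$ has a double edge. For two columns, $|X_1-X_2|$ is a birth and death process. Thus $P_2$ is stable if and only if $\beta_0<\beta_1$, and $C_2$ is stable if and only if $\beta_0<\beta_2$.

Gates and Westcott [6] found the invariant measure on $C_n$ when $\beta_0<\beta_2$ and $\beta_1=(\beta_0+\beta_2)/2$. In [7] they proved stability when $\beta_1,\beta_2>(n-1)^2\beta_0$, and gave a similar size-dependent condition for a two-dimensional grid (see also the account in [4]). Andjel, Menshikov and Sisko [1] proved that, if
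$$\beta_0<\beta_1<\beta_2,\tag{1.1}$$
then all paths and cycles are stable and $\pi$ has exponential tails. They also have a theorem for general graphs, which requires that the higher of two adjacent columns never grow faster than the lower one. On the square lattice this fails for strictly increasing rates, since the higher column may have three higher neighbors and the lower column only one.

Our first theorem extends the one-dimensional results of [1] to every dimension, under the exact condition on nondecreasing rates.

THEOREM 1.1. *Suppose $\beta_0\le\beta_1\le\cdots$. Let $G$ be the Cartesian product*
$$P_{n_1}\times\cdots\times P_{n_d}\times H,$$
*where $d\ge0$, $n_i\ge2$, $H$ is a finite connected vertex-transitive simple graph of degree $r\ge0$, and $d+r\ge1$. If $\beta_0<\beta_{d+r}$, then $G$ is exponentially stable. Otherwise, $G$ is not stable.*

So the condition is $\beta_0<\beta_d$ for a $d$-dimensional box, and $\beta_0<\beta_{2d}$ for a $d$-dimensional torus with sides at least 3. Mixed boundary conditions are covered too.

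On other graphs even strictly increasing rates may be insufficient (Example 2). For nondecreasing rates and nonempty $S\subset V$, let
$$\gamma(S)=\lim_{t\to\infty}t^{-1}\,\mathrm E\max X^S(t),$$
where $X^S$ is the process on the subgraph induced by $S$, started from 0. The limit exists by subadditivity.

THEOREM 1.2. *Suppose $\beta_0\le\beta_1\le\cdots$, and let $G$ be a finite connected simple graph with $|V|\ge2$. The following are equivalent:*

(i) *$G$ is stable;*

(ii) *$G$ is exponentially stable;*

(iii) *$\gamma(S)<\gamma(V)$ for every nonempty proper subset $S$ of $V$.*

In dimension one we can dispense with monotonicity. Let $P_k^\infty$ be the model on $\{1,\ldots,k\}$ with boundary values $h_0=h_{k+1}=+\infty$. Write $v_k=v(P_k)$ and $w_k=v(P_k^\infty)$ when these models are stable. Below, $\inf\emptyset=\infty$.

THEOREM 1.3. (a) *Suppose $\beta_1>\max\{\beta_0,\beta_2\}$, and let*
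$$m=\inf\{k\ge1:P_k\text{ is stable and }v_k\ge\beta_2\}.$$
*Then $P_n$ is exponentially stable for $n\le m+1$, and so is $C_n$ for $2\le n\le m$. If $m<\infty$, neither $P_{2m+1}$ nor $C_{m+1}$ is stable. Their shapes are transient if $v_m>\beta_2$.*

(b) *Suppose $\beta_1<\min\{\beta_0,\beta_2\}$, and let*
$$m'=\inf\{k\ge1:P_k^\infty\text{ is stable and }w_k\le\beta_0\}.$$
*Then $C_n$ is exponentially stable for $2\le n\le m'$. If $m'<\infty$, then $C_{m'+1}$ is not stable.*

With Theorem 1.1 and the case $n=2$, this accounts for every positive triple of rates:

- All paths are stable if and only if $\beta_0<\beta_1\le\beta_2$, or $\beta_0<\beta_2<\beta_1$ and $m=\infty$.
- All cycles are stable if and only if $\beta_0<\beta_2$ and one of the following holds: $\beta_0\le\beta_1\le\beta_2$; or $\beta_1>\beta_2$ and $m=\infty$; or $\beta_1<\beta_0$ and $m'=\infty$.

The closest earlier work on nonmonotone rates is due to Ezanno [4], who studied paths. He noted that (1.1) can be relaxed to $\beta_0<\beta_1\le\beta_2$. For $\beta_0<\beta_2<\beta_1$, he obtained a sufficient condition by comparison with the rates $(\beta_0,\beta_1,\beta_1)$. It gives stability of all paths when $\beta_2>4\sqrt{2\beta_0\beta_1}$, and of $P_n$ for $n\le k+2$ when
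$$\beta_2>\min\{k\beta_0,\ (\beta_0+(k-1)\beta_1)/k\}.\tag{1.2}$$
He also proved transience for $n\ge5$ when $\beta_2<2\beta_0$ and $\beta_1$ is large. Theorem 1.3 leads to the following bounds.

THEOREM 1.4. *Suppose $\beta_0<\beta_2<\beta_1$.*

(a) *If $\beta_2\ge\sqrt{\beta_0(2\beta_1-\beta_0)}$, then $m=\infty$.*

(b) *If $\beta_2>k\,(1/\beta_0+(k-1)/\beta_1)^{-1}$, then $m>k$.*

(c) *There is an absolute constant $c>0$ such that $m<\infty$ whenever $\beta_2\le c\sqrt{\beta_0\beta_1}$.*

Part (a) lowers Ezanno's threshold by a factor greater than 4, and part (b) improves (1.2). Part (c) shows that $\sqrt{\beta_0\beta_1}$ is the correct order for stability at all sizes.

We do not have a closed formula for $v_k$ when $k\ge3$. When $m$ or $m'$ is finite, Theorem 1.3 does not decide every individual size. Our constants $C$ and $\theta$ depend on the graph, and we do not consider the question of uniformity in $n$ raised in [1].

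Section 2 reduces stability, for arbitrary rates, to inequalities between the speeds of stable subsystems. The idea of comparing the speeds of a high block and a low block appears in [1, 4], and is close to the method of induced chains [5]. Lins [8] proved a deterministic counterpart of the criterion, for eigenvectors of order-preserving homogeneous maps.

Section 3 verifies the inequalities for nondecreasing rates. It uses a strict comparison lemma and a discrete form of the sliding method of Berestycki and Nirenberg [2]. A strict comparison of speeds between subgraphs was obtained for ballistic deposition by Braun [3]. Section 4 proves Theorems 1.3 and 1.4. Before turning to the proofs, we give two examples.

EXAMPLE 1. Every finite tree is exponentially stable if $\beta_0<\beta_1\le\beta_k$ for all $k\ge2$. In the notation of Section 2, a stable system $S^-$ has a vertex of degree at most one, so $v(S^-)<\beta_1$. A stable system $T^+$ with $T\ne V$ has a vertex with a wall, so $v(T^+)\ge\beta_1$. Theorem 2.2 therefore applies.

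EXAMPLE 2. Let $G$ be a triangle with a pendant vertex. Take strictly increasing rates with $1/\beta_0+1/\beta_2\le2/\beta_1$, for instance $(3,4,6,7)$. On the triangle alone, with ordered heights $y_1\ge y_2\ge y_3$, the sum $y_1/\beta_0+y_2/\beta_1+y_3/\beta_2$ has constant drift 3. The triangle is stable by Theorem 1.1, so its speed is
$$3/(1/\beta_0+1/\beta_1+1/\beta_2)\ge\beta_1.$$
If $G$ were stable, the pendant vertex would force $v(G)<\beta_1$, contradicting Theorem 1.2.

**2. Positive recurrence.** We use the geometric form of Foster's criterion ([9], Chapter 15).

THEOREM 2.1. *Let $Q$ be an irreducible aperiodic transition matrix on a countable set. Suppose that $f\ge1$ has finite sublevel sets and that $Qf\le\kappa f+C$, where $\kappa<1$ and $C<\infty$. Then the chain has an invariant probability $\pi$, and $\pi(f)<\infty$. From every state, its law converges to $\pi$ geometrically fast in total variation, and the return time has a finite exponential moment.*

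In this section the rates are arbitrary. A *system* is a finite graph, possibly disconnected, in which each vertex $x$ has a number $\omega_x\ge0$ of *walls*. A wall acts as an infinitely high neighbor, so that $x$ grows at rate $\beta_{\omega_x+k_x(h)}$.

Given a system on $V$ and a nonempty $S\subset V$, we define two systems on the subgraph induced by $S$:

- In $S^-$ the numbers $\omega_x$ are unchanged.
- In $S^+$ each neighbor in $V\setminus S$ contributes one more wall.

For $S'\subset S$, the system $(S')^-$ is the same whether it is formed in $V$ or in $S^-$. The corresponding statement holds with plus signs.

We construct all processes from the same clocks. Fix $b$ at least as large as all the rates involved. Each vertex has an independent Poisson clock of rate $b$, whose rings carry independent marks uniform on $[0,b]$. At a ring, the column grows if the mark is at most its current rate. Let $M_t$ be the number of rings in $V$ up to time $t$. During $[0,t]$, the maximum, the minimum and the oscillation each change by at most $M_t$.

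In a stable system, the ergodic theorem and the martingale law of large numbers give
$$\frac{X_x(t)}t\longrightarrow v=\sum_h\pi(h)\,\beta_{\omega_x+k_x(h)}\qquad\text{a.s. and in }L^1.\tag{2.1}$$
The limit does not depend on $x$, since the shape is flat at arbitrarily large times.

One-vertex systems are stable. Also, every stable system is connected. Otherwise, raising one component by one unit would be a symmetry of the shape chain with only infinite orbits, and it could not preserve the unique invariant probability.

For any system, define
$$u_t=\sup_h\mathrm E_h[\max X(t)-\max h],\qquad \ell_t=\inf_h\mathrm E_h[\min X(t)-\min h].$$
Both are bounded in absolute value by $b|V|t$. By the Markov property, $u_t$ is subadditive and $\ell_t$ is superadditive. Hence the limits
$$U=\lim_{t\to\infty}u_t/t,\qquad L=\lim_{t\to\infty}\ell_t/t$$
exist. In a stable system, $L\le v\le U$.

LEMMA 2.1. *Given $t,\varepsilon>0$, there is an $R$ with the following property. If $\operatorname{osc}h>R$, then for some nonempty proper $S\subset V$,*
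$$\mathrm E_h[\max X(t)-\max h]\le u_t(S^-)+\varepsilon,$$
$$\mathrm E_h[\min X(t)-\min h]\ge\ell_t((V\setminus S)^+)-\varepsilon .$$

PROOF. Choose $K$ with $2\mathrm E[M_t;M_t>K]\le\varepsilon$, and let $R=K|V|$. If $\operatorname{osc}h>R$, the ordered values of $h$ have a gap larger than $K$. Let $S$ be the set of vertices above that gap.

On $\{M_t\le K\}$, every column in $S$ stays strictly above every column outside $S$ until time $t$. On this event, the restrictions of $X$ to $S$ and to $V\setminus S$ coincide with the processes of $S^-$ and $(V\setminus S)^+$ driven by the same clocks. On the complementary event, all the increments being compared are bounded by $M_t$. $\square$

The next lemma controls $U$ and $L$ by stable subsystems, whether or not the full system is stable.

LEMMA 2.2. *Every system has nonempty subsets $S,T$ such that $S^-$ and $T^+$ are stable and*
$$U\le v(S^-),\qquad L\ge v(T^+).$$

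PROOF. We use induction on $|V|$, the case $|V|=1$ being clear. Let $u$ be the largest of the numbers $U(S^-)$, for nonempty proper $S$, together with $v(V)$ if $V$ is stable. For the first inequality it suffices to prove $U\le u$.

Fix $\varepsilon>0$, and choose $t$ so that $u_t(S^-)\le(u+\varepsilon)t$ for all nonempty proper $S$. By Lemma 2.1, there is a finite set $F$ of shapes such that
$$\mathrm E_h[\max X(t)-\max h]\le(u+2\varepsilon)t,\qquad h\notin F.\tag{2.2}$$
We claim that, for a sufficiently large integer $N$,
$$\mathrm E_h[\max X(Nt)-\max h]\le(u+3\varepsilon)Nt,\qquad h\in F.\tag{2.3}$$
If $V$ is stable, this follows from (2.1). If not, the shape is null recurrent or transient, so $\mathrm P_h(X(jt)\in F)\to0$ as $j\to\infty$. By (2.2), the left side of (2.3) is at most
$$(u+2\varepsilon)Nt+C\sum_{j<N}\mathrm P_h(X(jt)\in F),$$
with $C$ independent of $N$. The sum is $o(N)$, which proves the claim.

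Set $\tau_0=0$. Let $\tau_{j+1}=\tau_j+Nt$ if $X(\tau_j)\in F$, and $\tau_{j+1}=\tau_j+t$ otherwise. By (2.2) and (2.3),
$$\max X(\tau_j)-(u+3\varepsilon)\tau_j$$
is a supermartingale. Stop it at the first $j$ with $\tau_j\ge s$. This index is bounded, and the corresponding time lies in $[s,s+Nt]$. In that interval the maximum changes by at most $M_{s+Nt}-M_s$. Hence
$$u_s\le(u+3\varepsilon)s+C',$$
with $C'$ independent of $s$. Letting $s\to\infty$ and then $\varepsilon\to0$ gives $U\le u$.

For $L$, repeat the argument with $-\min$ in place of $\max$, using the second inequality of Lemma 2.1. $\square$

THEOREM 2.2. *Suppose that*
$$v(S^-)<v(T^+)\tag{2.4}$$
*for all disjoint nonempty $S,T\subset V$ such that $S^-$ and $T^+$ are stable. Then there are $t,\theta>0$, $\kappa<1$ and $C<\infty$ such that*
$$\mathrm E_he^{\theta\operatorname{osc}X(t)}\le\kappa e^{\theta\operatorname{osc}h}+C\qquad\text{for all }h,\tag{2.5}$$
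*and the system is exponentially stable.*

PROOF. Let $S$ be a nonempty proper subset of $V$. Applying Lemma 2.2 to $S^-$ and to $(V\setminus S)^+$, and then using (2.4), we obtain
$$U(S^-)<L((V\setminus S)^+).$$
We can therefore choose $t$ such that $\ell_t((V\setminus S)^+)-u_t(S^-)\ge3$ for all such $S$.

Put $Z=\operatorname{osc}X(t)-\operatorname{osc}h$. Lemma 2.1 with $\varepsilon=1$ gives $\mathrm E_hZ\le-1$ outside a finite set of shapes. Since $|Z|\le M_t$, for such $h$ and $0<\theta\le1$ we have
$$\mathrm E_he^{\theta Z}\le1-\theta+\theta^2\,\mathrm E[M_t^2e^{M_t}].$$
The right side is less than 1 for small $\theta$, which proves (2.5).

Now apply Theorem 2.1 to the shape at multiples of $t$. By uniqueness, its invariant probability is invariant at all times. The total variation distance to this probability is nonincreasing in time, so the convergence is exponential in continuous time as well. $\square$

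**3. Nondecreasing rates.** In this section $\beta_0\le\beta_1\le\cdots$, the graph $G$ is simple and connected, and $\delta\ge1$ is its minimum degree.

3.1. *A strict comparison.* To prove (2.4), we will make the two subsystems overlap and run them with the same clocks.

LEMMA 3.1. *Suppose $\beta_0<\beta_\delta$, and let $G$ be an induced subgraph of a simple graph $\Gamma$. Let $S$ be a finite set of vertices of $\Gamma$, let $T\subset V$, and put $I=S\cap T$. Assume that $\emptyset\ne I\ne V$, and that*
$$\text{every vertex of }S\text{ adjacent to }I\text{ belongs to }V.\tag{3.1}$$
*Form $S^-$ in $\Gamma$ and $T^+$ in $G$. If both are stable, then $v(S^-)<v(T^+)$.*

PROOF. Let $Y$ and $X$ be the processes of $S^-$ and $T^+$, respectively. Put
$$D=\max_{x\in I}(Y_x-X_x),$$
and let $Z\subset I$ be the set on which the maximum is attained.

*First step: $D$ never increases.* Let $x\in Z$, and let $y\in S$ be a neighbor with $Y_y>Y_x$. By (3.1), $y\in V$. Either $y\notin T$, in which case it is a wall for $X$, or
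$$X_y\ge Y_y-D>Y_x-D=X_x.$$
So the rate at $x$ is at least as large for $X$ as for $Y$, and $Y_x$ cannot jump alone. At the other vertices of $I$, a single jump cannot bring $Y-X$ above $D$.

*Second step: from any state, some finite sequence of rings decreases $D$.* Fix $1\le j\le\delta$ with $\beta_{j-1}<\beta_j$. Call a ring *free* if its mark is at most $\beta_0$. A free ring raises its column in each process that contains it, and hence leaves $Y-X$ unchanged on $I$.

Since $Z\ne V$ and $G$ is connected, some $x\in Z$ has a neighbor in $V\setminus Z$. Let $z$ be the number of its neighbors in $Z$, and put $i=\min\{j-1,z\}$. By free rings at $x$, raise $x$ strictly above its neighbors of finite height in both processes. Next, select $i$ neighbors of $x$ in $Z$, together with all its neighbors in $T\setminus Z$. By free rings, raise each selected vertex $y$ until $X_y=X_x+1$.

A selected $y\in I\setminus Z$ satisfies $Y_y\le X_y+D-1=Y_x$. Thus $x$ has exactly $i\le j-1$ higher neighbors in $Y$. In $X$, counting walls, it has
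$$i+\deg_G(x)-z\ge j$$
higher neighbors. Indeed, if $i=j-1$ this follows from $\deg_G(x)>z$, and if $i=z$ it follows from $\deg_G(x)\ge\delta$.

A ring at $x$ with mark in $(\beta_{j-1},\beta_j]$ now raises $X_x$ but not $Y_x$. The net effect is to lower $Y_x-X_x$ by one and to leave the other differences unchanged. We repeat the procedure with $Z\setminus\{x\}$, and so on. When no vertex of $Z$ remains, $D$ has decreased by one.

*Third step: $D$ decreases at positive speed.* The sequence above can be chosen as a function of the two shapes. Since both systems are stable, some finite set $F$ of pairs of shapes is occupied with probability at least $1/2$ at every integer time. From each pair in $F$, the rings in $S\cup T$ during the next unit of time follow the prescribed sequence with probability at least some $\eta>0$. Together with the first step, this gives
$$\mathrm ED(n)\le D(0)-\eta n/2 .$$
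By (2.1), $D(n)/n\to v(S^-)-v(T^+)$ in $L^1$, so this limit is negative. $\square$

3.2. *Zero, periodic and mixed boundary conditions.*

PROOF OF THEOREM 1.1. Here $\delta=d+r$, and at least two vertices have degree $\delta$. If $\beta_0=\beta_\delta$, their heights are independent Poisson processes. Their difference is not tight, so $G$ is not stable.

Suppose $\beta_0<\beta_\delta$, and let $S,T$ be as in Theorem 2.2. Regard $G$ as an induced subgraph of $\Gamma=\mathbb Z^d\times H$. For $z\in\mathbb Z^d$ and an automorphism $\varphi$ of $H$, put
$$S_{z,\varphi}=\{(s+z,\varphi(a)):(s,a)\in S\}.$$
The system $S_{z,\varphi}^-$ is isomorphic to $S^-$. Since $H$ is vertex-transitive, some of these sets meet $T$. Among them, choose one for which $\|z\|_1$ is minimal.

We check (3.1) for this set. Suppose that $x\in S_{z,\varphi}\cap T$ has a neighbor $y\in S_{z,\varphi}\setminus V$. Then $y=x+e$, where $e$ is a signed coordinate vector of $\mathbb Z^d$, and $y$ lies beyond the face of the box with outward normal $e$. The $\mathbb Z^d$ component of $y-z$ lies in the box, so $z\cdot e>0$. Consequently,
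$$\|z-e\|_1<\|z\|_1\qquad\text{and}\qquad x=y-e\in S_{z-e,\varphi}\cap T.$$
This contradicts minimality.

Finally, $S_{z,\varphi}\cap T\ne V$ because $T\ne V$. Lemma 3.1 gives (2.4), and Theorem 2.2 completes the proof. $\square$

REMARK. Evaporation can be included. Suppose that column $x$ also loses a particle at rate $\alpha_j$, where $j=\#\{y\sim x:h_y\ge h_x\}$ and $\alpha_0\ge\alpha_1\ge\cdots\ge0$. Theorem 1.1 then holds with the condition
$$\beta_0<\beta_{d+r}\quad\text{or}\quad\alpha_0>\alpha_{d+r}.$$
To see this, use a second family of clocks for evaporation, and count walls in $j$.

(a) Section 2 is unchanged, with the net rate in (2.1), since a ring still changes at most one height by one unit.

(b) In the first step of Lemma 3.1, the evaporation rate at $x\in Z$ is at least as large for $Y$ as for $X$. So $D$ is still nonincreasing.

(c) If $\beta_0<\beta_\delta$, the second step is unchanged. Otherwise, take $j\le\delta$ with $\alpha_{j-1}>\alpha_j$, and raise the selected neighbors only until $X_y=X_x$. An evaporation ring with mark in $(\alpha_j,\alpha_{j-1}]$ then lowers $Y_x$ alone.

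(d) If the condition fails, two columns of degree $\delta$ perform independent random walks.

3.3. *General graphs.*

PROOF OF THEOREM 1.2. By the argument in the first step of Lemma 3.1, two copies of a process driven by the same clocks preserve their initial order. The supremum defining $u_t$ is thus attained at a flat configuration, and $\gamma(S)=U(S^-)$. If $S^-$ is stable, then $\gamma(S)=v(S^-)$ by (2.1).

Assume (iii). Lemma 2.2 gives a stable $S^-$ with $\gamma(V)\le\gamma(S)$. This forces $S=V$, so (i) holds.

Assume (i). We first show that $\beta_0<\beta_\delta$. Otherwise, (2.1) at a vertex of degree $\delta$ gives $v(G)=\beta_0$. All rates are at least $\beta_0$ and $\pi$ charges every shape, so every vertex must always have rate $\beta_0$. The columns are then independent Poisson processes, which contradicts (i).

Now apply Lemma 3.1, with $\Gamma=G$, to the pairs $(S,V)$ and $(V,T)$. We get
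$$v(S^-)<v(G)<v(T^+)$$
for all nonempty proper $S,T$ such that $S^-$ and $T^+$ are stable. Theorem 2.2 gives (ii). The first inequality, combined with Lemma 2.2 for each proper induced subgraph, gives (iii). Finally, (ii) implies (i) by definition. $\square$

**4. Nonmonotone rates in dimension one.**

4.1. *The stable sizes.* We prove the stability assertions of Theorem 1.3 by checking (2.4). Recall that stable subsystems are connected.

In case (a), consider $C_n$ with $n\le m$, or $P_n$ with $n\le m+1$. Let $S,T$ be as in Theorem 2.2. Then $S^-=P_k$ for some $k<n$. Some vertex of $T^+$ has a wall, so its rate is always $\beta_1$ or $\beta_2$. Hence $v(T^+)\ge\beta_2$. If $k<m$, then $v_k<\beta_2$ and (2.4) holds.

The only other possibility is that the graph is $P_{m+1}$, $k=m$, and $T$ is an end vertex. Then $v(T^+)=\beta_1$. Also $v_m<\beta_1$, because an end vertex of $P_m$ has rate $\beta_0$ or $\beta_1$, the former with positive probability. So (2.4) holds here too.

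In case (b), consider $C_n$ or $P_n^\infty$ with $n\le m'$. Now $T^+=P_k^\infty$ with $k<m'$, so $v(T^+)>\beta_0$. Some vertex of $S$ has a neighbor in $V\setminus S$, and its rate in $S^-$ is always $\beta_0$ or $\beta_1$. Hence $v(S^-)\le\beta_0$, and (2.4) holds.

In particular, (2.5) holds for $P_m$ and for $P_{m'}^\infty$ when these indices are finite.

4.2. *The unstable sizes.* We now finish the proof of Theorem 1.3. The obstruction is the one described in [4]: a hole of width one between fast blocks. The main point is to treat the case $v_m=\beta_2$.

Consider case (a), with $m<\infty$. Let $N$ be a Poisson process of rate $\beta_2$ started from 0. Independently of $N$, let $A$ and $B$ be processes on $P_m$, started flat at height $R\ge1$. For $P_{2m+1}$ take $A$ and $B$ independent, and for $C_{m+1}$ take $B=A$. Define
$$\tau=\inf\{s:N(s)=A_m(s)\text{ or }N(s)=B_1(s)\}.$$
Up to time $\tau$, the triple $(A,N,B)$ is the growth process on $P_{2m+1}$. In the periodic case, $(A,N)$ is the growth process on $C_{m+1}$. The full configuration cannot become flat before $\tau$, so stability would imply $\mathrm E\tau<\infty$ for every $R$.

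If $v_m>\beta_2$, the strong law (2.1) gives $\mathrm P(\tau=\infty)>0$ for large $R$. The shape is then transient.

Suppose $v_m=\beta_2$, and take $t$ from (2.5). Let $0=\sigma_0<\sigma_1<\cdots$ be the multiples of $t$ at which both $A$ and $B$ are flat. Apply Theorem 2.1 to the pair of shapes (to one shape if $A=B$), with $f$ the sum of the two functions in (2.5). It shows that the $\sigma_j$ divide time into i.i.d. cycles whose lengths have an exponential moment. The number $\xi_j$ of rings in the $j$th cycle therefore has finite variance. The law of a cycle does not depend on $R$.

Set
$$a_j=A_1(\sigma_j)-R-\beta_2\sigma_j,\qquad b_j=B_1(\sigma_j)-R-\beta_2\sigma_j,\qquad p_j=N(\sigma_j)-\beta_2\sigma_j.$$
These are the coordinates of a random walk with finite variance, which is centered by (2.1). Conditioning on $(A,B)$ gives
$$\mathrm Ea_1p_1=\mathrm Eb_1p_1=0,\qquad\mathrm Ep_1^2=\beta_2\,\mathrm E\sigma_1.$$
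Also $\mathrm Ea_1b_1\ge0$. This is clear if $A=B$. Otherwise, the central limit theorem for regenerative processes shows that
$$s^{-1/2}\bigl(A_1(s)-\beta_2s,\ B_1(s)-\beta_2s\bigr)$$
converges to a Gaussian vector whose coordinates have covariance $\mathrm Ea_1b_1/\mathrm E\sigma_1$. They are independent, so this covariance is zero.

The two depths of the hole at time $\sigma_j$ are
$$x_j=R+a_j-p_j,\qquad y_j=R+b_j-p_j.$$
Their increments have covariance $\rho>0$ and a common variance $\lambda\ge\rho$.

Assume $\mathrm E\tau<\infty$. Then $J=\min\{j:\sigma_j\ge\tau\}$ is an integrable stopping time, since $J\le1+\tau/t$. Put $Q=R^2+\rho\,\mathrm EJ$. Wald's second identity gives
$$\mathrm Ex_Jy_J=Q,\qquad\mathrm Ex_J^2=\mathrm Ey_J^2=R^2+\lambda\,\mathrm EJ\le\lambda Q/\rho.$$
One of the two depths vanishes during cycle $J$, so $\min\{|x_J|,|y_J|\}\le\xi_J$. Hence $|x_Jy_J|\le\xi_J(x_J^2+y_J^2)^{1/2}$, and the Cauchy–Schwarz inequality yields
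$$Q\le(2\lambda/\rho)\,\mathrm E\xi_J^2.\tag{4.1}$$
For any $K$, Wald's first identity gives
$$\mathrm E\xi_J^2\le K^2+\mathrm E\sum_{j\le J}\xi_j^2\mathbf 1_{\{\xi_j>K\}}=K^2+\mathrm E[\xi_1^2;\xi_1>K]\,\mathrm EJ.$$
Choose $K$ so that $(2\lambda/\rho)\,\mathrm E[\xi_1^2;\xi_1>K]\le\rho$. Then (4.1) implies $R^2\le2\lambda K^2/\rho$, which is false for large $R$. This proves (a).

For (b), let $A=B$ be the process on $P_{m'}^\infty$ started from 0, and let $N$ be an independent Poisson process of rate $\beta_0$ started from $R$. The pair $(A,N)$ is the growth process on $C_{m'+1}$ until $N$ is level with an end column of $A$. The differences between $N$ and the end columns have speed $\beta_0-w_{m'}\ge0$. The preceding argument applies to them, with $\beta_0$ in place of $\beta_2$ and the signs of $a_j,b_j,p_j$ reversed. $\square$

4.3. *Upper bounds for the speed.* From now on, $\beta_0<\beta_2<\beta_1$. As in [4], we dominate the process by one with nondecreasing rates. We choose for this the solvable model of [6].

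PROOF OF THEOREM 1.4(a). Let $\beta'=(\beta_0,\beta_1,2\beta_1-\beta_0)$, and write $v'$ for speeds under these rates. We have $\beta_i\le\beta'_j$ whenever $i\le j$. With common clocks and initial state, the $\beta$-process therefore stays below the $\beta'$-process. By Theorems 1.1 and 1.2, if $P_k$ is stable for $\beta$, then
$$v_k\le v'(P_k)<v'(P_{k+1})<v'(C_n),\qquad n\ge k+2.\tag{4.2}$$

Put $q=(\beta_0/\beta_2')^{1/2}<1$. The invariant measure on $C_n$ found in [6] is proportional to
$$\mu(h)=q^{\sum_i|h_i-h_{i+1}|}.$$
Here is a verification. Let $j_i$ be the number of neighbors strictly lower than column $i$ in $h$. The flow into $h$ due to jumps at $i$ is
$$\mu(h)\,q^{2-2j_i}\beta'_{2-j_i}=\mu(h)\,\beta'_{j_i}.$$
Since $\beta'_j$ is affine in $j$ and $\sum_ij_i=\sum_ik_i(h)$, the total flows into and out of $h$ agree.

Under this measure, the increments are distributed as independent variables with law proportional to $q^{|j|}$, conditioned to have sum zero. By the local central limit theorem, the probability that $h_1\ne h_2$ tends to $2q/(1+q)$ as $n\to\infty$. By rotation invariance, this probability is also the mean of $k_1(h)$. Therefore
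$$\lim_{n\to\infty}v'(C_n)=\beta_0+(\beta_1-\beta_0)\frac{2q}{1+q}=\sqrt{\beta_0(2\beta_1-\beta_0)}.$$
By (4.2), $v_k$ is strictly smaller than this number. Thus $v_k<\beta_2$ whenever $P_k$ is stable, and $m=\infty$. $\square$

PROOF OF THEOREM 1.4(b). Suppose $P_n$ is stable. Let $f_j$ be the stationary mean number of jumps per unit time made by columns with $j$ higher neighbors. Then
$$f_0+f_1+f_2=nv_n,\qquad\frac{f_0}{\beta_0}+\frac{f_1}{\beta_1}+\frac{f_2}{\beta_2}=n.$$
Take nonnegative heights, with $h_0=h_{n+1}=0$. A jump of type $j$ changes $\sum_{i=0}^n|h_i-h_{i+1}|$ by $2-2j$. By (2.1) this sum has speed $2v_n$, so $f_0-f_2=v_n$. Eliminating $f_0$ and $f_1$, we find
$$n=v_n\Bigl(\frac1{\beta_0}+\frac{n-1}{\beta_1}\Bigr)+f_2\Bigl(\frac1{\beta_0}+\frac1{\beta_2}-\frac2{\beta_1}\Bigr).$$
The last term is nonnegative, so $v_n\le n\,(1/\beta_0+(n-1)/\beta_1)^{-1}$. This bound increases with $n$, and (b) follows. $\square$

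4.4. *A lower bound for the threshold.* We make no attempt to optimize the constants.

PROOF OF THEOREM 1.4(c). Assume $m=\infty$, and rescale time so that $\beta_2=1$. Put
$$l=\lfloor3/(4\beta_0)\rfloor,\qquad k=2l+2,\qquad\varepsilon=k/\beta_1.$$
Then
$$l\beta_0\le3/4,\qquad 3/2<k\beta_0<7/2.$$
It suffices to show that $\varepsilon\ge\varepsilon_0$ for an absolute constant $\varepsilon_0>0$. Indeed, this gives $\beta_0\beta_1<7/(2\varepsilon_0)$, which is the contrapositive of (c) with $c=(2\varepsilon_0/7)^{1/2}$. We may assume $\varepsilon\le1/15$.

By Theorem 1.3, $P_k$ is exponentially stable and $v_k<1$. Let $\pi$ be its invariant measure and $\mathcal L$ its generator. Call a jump a *nucleation* if its column has no higher neighbor. Let $\mathcal U$ be the set of unimodal shapes, that is, those which are first nondecreasing and then nonincreasing. We compare the stationary flows out of and into $\mathcal U$.

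*First step: the flow out of $\mathcal U$.* In the flat shape the maximum increases at rate $k\beta_0$. Since $v_k<1$, we have $\pi(\text{flat})<2/3$.

A nonflat unimodal shape has a column with exactly one higher neighbor, whose rate is $\beta_1$. The mean total jump rate is $kv_k<k$, so these shapes have total probability at most $\varepsilon$. Therefore
$$\pi(\mathcal U^c)\ge1/3-1/15=4/15.\tag{4.3}$$
The process can leave $\mathcal U$ only by a nucleation from a nonflat shape. The stationary flow $\Phi$ out of $\mathcal U$ thus satisfies
$$\Phi\le k\beta_0\,\varepsilon\le7\varepsilon/2.\tag{4.4}$$

*Second step: the distance to $\mathcal U$.* Define
$$W(h)=\sum_{i=1}^lc_i\,(h_i-h_{i+1})^+,\qquad c_i=1+\frac{l-i}{\beta_1}\in[1,16/15].$$
Let $W'$ be the same function of the reflected configuration. If $W+W'=0$, then $h\in\mathcal U$.

Only a nucleation at some $i\le l$ can increase $W$, and it does so by $c_i$. These jumps contribute at most $(16/15)\,l\beta_0\le4/5$ to $\mathcal LW$.

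Now suppose $h_i>h_{i+1}$ for some $i\le l$. If $h_{i+2}>h_{i+1}$, column $i+1$ grows at rate 1, and its jump lowers $W$ by at least 1. Otherwise it grows at rate $\beta_1$, and its jump lowers $W$ by at least $1/\beta_1$. Consequently,
$$\mathcal LW\le4/5-\mathbf 1_{\{W>0\}}.$$

The exponential tails of $\pi$ justify the identities $\pi(\mathcal LW)=\pi(\mathcal LW^2)=0$. By the first, the absolute values of the jumps of $W$ have mean sum at most $8/5$ per unit time. Each jump has size at most $16/15$. The second identity then gives
$$0\le-\frac25\,\pi(W)+\frac{16}{15}\cdot\frac85 .$$
Hence $\pi(W)=\pi(W')<5$. By (4.3) and Markov's inequality,
$$\pi(h\notin\mathcal U,\ W+W'\le100)\ge4/15-1/10=1/6.\tag{4.5}$$

*Third step: the flow into $\mathcal U$.* Construct the process with separate clocks of rate $\beta_0$ for nucleations, independent of the clocks for the other jumps. With probability at least $e^{-700}$, no nucleation clock rings during $[0,200]$.

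With nucleations suppressed, $W+W'$ has drift at most $-1$ as long as it is positive. From any state in (4.5), it then reaches zero in mean time at most 100, and so by time 200 with probability at least $1/2$.

It follows that the stationary process makes on average at least $e^{-700}/12$ entrances into $\mathcal U$ during $[0,200]$. The flows into and out of $\mathcal U$ are equal, so (4.4) gives
$$e^{-700}/12\le200\,\Phi\le700\,\varepsilon .$$
This is the required lower bound for $\varepsilon$. $\square$
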